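\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\lmax{\lambda_{\max}}
\newcommand\lmin{\lambda_{\min}}

\title{Small deviations for beta ensembles\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Ledoux--Rider small deviation inequalities for the largest
eigenvalue of the $\beta$-Hermite and $\beta$-Laguerre ensembles. Both tails, in both
ensembles, come from one integration by parts in the joint density and calculus in one
variable. The same proof yields the sharp Tracy--Widom constants in the exponents.
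\end{abstract}

\section{Introduction}

For $\beta>0$, consider $n$ points in an interval $I$ with joint density
\begin{equation}\label{dens}
 p(\lambda)=\frac1Z\prod_{j<k}|\lambda_j-\lambda_k|^\beta\prod_{k=1}^n w(\lambda_k).
\end{equation}
The $\beta$-Hermite ensemble $H_\beta$ has $I=\RR$ and $w(x)=e^{-\beta x^2/4}$. The
$\beta$-Laguerre ensemble $L_\beta$, with real parameter $\kappa>n-1$, has $I=(0,\infty)$ and
$w(x)=x^{(\beta/2)(\kappa-n+1)-1}e^{-\beta x/2}$.\footnote{This is the eigenvalue law of the
bidiagonal model of \cite{DE}, with which \cite{LR} works. In the arXiv version of \cite{LR}
the final $-1$ in the exponent is misprinted as $+1$.}
At $\beta=1,2,4$ they describe the eigenvalues of Gaussian and Wishart matrices.
Ram\'irez, Rider and Vir\'ag \cite{RRV} proved that the largest point, centered and scaled,
converges to a law $TW_\beta$ satisfying, as $s\to\infty$,
\begin{equation}\label{TW}
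 \PP(TW_\beta>s)=e^{-\frac23\beta s^{3/2}(1+o(1))},\qquad
 \PP(TW_\beta<-s)=e^{-\frac1{24}\beta s^{3}(1+o(1))}.
\end{equation}
The main results of Ledoux and Rider \cite{LR} say that the powers $3/2$ and $3$ are already
present at every finite $n$. Throughout, $C$ is a numerical constant whose value may change.

\begin{theorem}[\cite{LR}]\label{ThmH}
If $n\ge1$, $\beta\ge1$ and $0<\eps\le1$, then
\begin{align*}
 \PP\bigl(\lmax(H_\beta)\ge2\sqrt n(1+\eps)\bigr)&\le Ce^{-\beta n\eps^{3/2}/C},\\
 \PP\bigl(\lmax(H_\beta)\le2\sqrt n(1-\eps)\bigr)&\le C^\beta e^{-\beta n^2\eps^{3}/C}.
\end{align*}
\end{theorem}

\begin{theorem}[\cite{LR}]\label{ThmL}
If $\kappa+1>n\ge1$, $\beta\ge1$ and $0<\eps\le1$, then
\begin{align*}
 \PP\bigl(\lmax(L_\beta)\ge(\sqrt\kappa+\sqrt n)^2(1+\eps)\bigr)
  &\le Ce^{-\beta\sqrt{n\kappa}\,\eps^{3/2}(\eps^{-1/2}\wedge(\kappa/n)^{1/4})/C},\\
 \PP\bigl(\lmax(L_\beta)\le(\sqrt\kappa+\sqrt n)^2(1-\eps)\bigr)
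  &\le C^\beta e^{-\beta n\kappa\,\eps^{3}(\eps^{-1}\wedge(\kappa/n)^{1/2})/C}.
\end{align*}
\end{theorem}

As observed in \cite{LR}, these inequalities control the variance.

\begin{corollary}\label{CorV}
For $\beta\ge1$, ${\rm Var}[\lmax(H_\beta)]\le Cn^{-1/3}$ and
${\rm Var}[\lmax(L_\beta)]\le C\kappa n^{-1/3}$.
\end{corollary}

The proofs in \cite{LR} start from the tridiagonal models of Dumitriu and Edelman \cite{DE}.
They compare the associated quadratic form with a discrete Airy form and establish
exponential moment bounds for $\chi$ variables, their squares and their products. The right tail
then needs summation by parts and maximal inequalities on blocks, and the left tail a test vector.
For $\beta=2$ the right tail also follows from superadditivity in last passage percolation, see
\cite{J00,L07}. Baslingker, Basu, Bhattacharjee and Krishnapur \cite{BBBK} later obtained the
constants of (\ref{TW}) in the moderate deviation regime, combining tridiagonal models with
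percolation, stochastic comparison between different $\beta$, and Gaussian couplings. Further
ranges of parameters are treated in \cite{B26} and \cite[Appendix A]{BX}. For the large deviation regime, see \cite{WZ} and the
references there.

Our aim is to prove Theorems \ref{ThmH} and \ref{ThmL} directly from (\ref{dens}), with no
matrix model and no outside result. The two ensembles are handled together, in the notation
\[
\begin{array}{c|cccc}
 &\sigma(x)&a&b&\theta\\ \hline
 H_\beta&1&-2\sqrt n&2\sqrt n&n^{-1/6}\\
 L_\beta&x&(\sqrt\kappa-\sqrt n)^2&(\sqrt\kappa+\sqrt n)^2&b^{2/3}(\kappa n)^{-1/6}
\end{array}
\]
Thus $a$ and $b$ are the edges of the spectrum and $\theta$ is the Tracy--Widom scale. In both cases
\begin{equation}\label{theta}
 \theta^3=4\sigma(b)^2/(b-a).
\end{equation}
What the argument gives is the following more precise statement.

\begin{theorem}\label{ThmMain}
In either ensemble, for $\beta\ge1$ and $x\ge b$,
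\begin{equation}\label{right}
 \PP(\lmax\ge x)\le\exp\Bigl(-\frac\beta2\int_b^x\frac{\sqrt{(t-a)(t-b)}}{\sigma(t)}\,dt\Bigr),
\end{equation}
and for $\beta>0$ and $0\le s\theta<b-a$,
\begin{equation}\label{left}
 \PP(\lmax\le b-s\theta)\le
 \exp\Bigl(-\frac\beta{24}\Bigl(1-\frac{s\theta}{b-a}\Bigr)s^3+\frac{3\beta}2s^2\Bigr).
\end{equation}
\end{theorem}

The exponent in (\ref{right}) is the usual large deviation rate, and there is no prefactor. Both
constants in (\ref{TW}) are recovered for $1\ll s\ll n^{2/3}$. For the left tail, the corresponding upper
bound in the arXiv version of \cite{BBBK} is stated for $s\le n^{1/6-\delta}$.

The identity behind Theorem \ref{ThmMain} is not new. It is the first loop equation, whose
rigorous use for beta ensembles goes back to Johansson \cite{J98}; see also \cite{BMP} for
its use in edge estimates for general potentials. The version with a hard wall, which we use for the left tail,
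appears in Borot, Eynard, Majumdar and Nadal \cite[Section 2.3]{BEMN}, where it generates an
asymptotic expansion. Expansions of the right tail by related means are in \cite{BN,F}.
The point here is that, at a \emph{real} value of the spectral parameter, the terms one cannot
compute have a sign or can be discarded by Sturm comparison, so that nothing need be expanded.
The resulting differential inequality for the density of $\lmax$ is an analogue of the
Schr\"odinger inequality of M.\ and T.\ Hoffmann-Ostenhof \cite{HO} for the electron density
of an atom. We have not found this argument in the literature.

Section 2 contains the loop equation. Section 3 proves Theorem \ref{ThmMain} and deduces
Theorems \ref{ThmH} and \ref{ThmL} and Corollary \ref{CorV}. Section 4 applies the same
argument to the smallest Laguerre eigenvalue, where it removes a restriction on $\eps$ made in
\cite{LR}. The complementary lower bounds of \cite[Theorem 4]{LR} are not considered.

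\section{The loop equation}

Put $\tau(x)=-x$ for $H_\beta$ and $\tau(x)=\kappa-n-x$ for $L_\beta$. In both cases $\sigma'$
is constant, $\tau'=-1$, the function $\sigma w$ vanishes at the ends of $I$, and
\begin{equation}\label{pearson}
 (\sigma w)'=\frac\beta2(\tau+\sigma')\,w,\qquad
 R(x):=\frac{\tau(x)^2}4-n\sigma(x)=\frac{(x-a)(x-b)}4 .
\end{equation}
Take distinct points $\lambda_1,\dots,\lambda_m,z$ of $I$, where $m$ will be $n$ or $n-1$.
Write $\sigma_i=\sigma(\lambda_i)$, $r_i=(z-\lambda_i)^{-1}$, $\partial_i=\partial/\partial\lambda_i$, and
\[
 q=\prod_{j<k\le m}|\lambda_j-\lambda_k|^\beta\prod_{k\le m}w(\lambda_k),\qquad
 u(z)=\frac{\tau(z)}2+\sigma(z)\sum_i r_i,\qquad T(z)=\sum_i\sigma_ir_i^2 .
\]
Since $\sigma(z)r_i=\sigma'+\sigma_ir_i$, we have
\begin{equation}\label{uprime}
 u'=-\tfrac12-T,\qquad T\ge0 .
\end{equation}

\begin{lemma}\label{Loop}
With $\sigma,\tau,u,T$ evaluated at $z$,
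\[
 \frac{2\sigma}\beta\sum_{i=1}^m\partial_i(\sigma_ir_iq)
 =\Bigl[u^2-\frac{\tau^2}4+m\sigma+\Bigl(\frac2\beta-1\Bigr)\sigma T\Bigr]q .
\]
\end{lemma}

\begin{proof}
Let $S=\sum_ir_i$. By the product rule and (\ref{pearson}),
\[
 \frac1q\sum_i\partial_i(\sigma_ir_iq)
 =T+\frac\beta2\sum_i\bigl(\tau(\lambda_i)+\sigma'\bigr)r_i
  +\beta\sum_{i<j}\frac{\sigma_ir_i-\sigma_jr_j}{\lambda_i-\lambda_j}.
\]
The first sum on the right is $(\tau+\sigma')S+m$, because $\tau(\lambda_i)=\tau+z-\lambda_i$.
The second is
\[
 \sigma\sum_{i<j}r_ir_j=\frac12\Bigl(\sigma S^2-\sum_i\sigma r_i^2\Bigr)
 =\frac12\bigl(\sigma S^2-\sigma'S-T\bigr).
\]
The total is $T+\frac\beta2(\sigma S^2+\tau S+m-T)$. Multiply by $2\sigma/\beta$ and complete
the square.
\end{proof}

For the right tail we shall place $z$ at the largest point and integrate over the other $n-1$.
For the left tail we shall confine all $n$ points below a wall and place $z$ halfway between the
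wall and $b$.

\section{Upper Bounds}

\subsection{Proof of Theorem \ref{ThmMain}}

Let $F$ and $f=F'$ be the distribution function and the density of $\lmax$. The density is
continuous and positive on $I$.

\paragraph{Right-tail.}
In the Hermite case the whole point is that $f''\ge\beta^2(x^2/4-n)f$. Such an inequality
forces decay, by the following standard observation.

\begin{lemma}\label{Decay}
Let $g>0$ be integrable on $[y_0,\infty)$, with $g'$ locally absolutely continuous. If
$g''\ge k^2g$ a.e., where $k\ge0$ is nondecreasing, then $g'\le-kg$.
\end{lemma}

\begin{proof}
As $g$ is convex and integrable, $g'\le0$ and both $g$ and $g'$ tend to $0$. Hence
\[
 g'(y)^2=\int_y^\infty2|g'|\,g''\ge k(y)^2\int_y^\infty2|g'|\,g=k(y)^2g(y)^2.\qedhere
\]
\end{proof}

We may assume $\beta>1$, since both sides of (\ref{right}) are continuous in $\beta$ by
dominated convergence. Let $D=\sigma\,d/dx$. This is the derivative in the variable $y=x$ for
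$H_\beta$ and $y=\log x$ for $L_\beta$, and $\sigma f$ is the density of $\lmax$ in that variable.
Take $m=n-1$ and $z=x$, and set
\[
 g(x)=\sigma(x)^{1-\beta/2}f(x)=\int_{I^{n-1}}\psi\,d\lambda,\qquad
 \psi=\frac nZ\,\sigma(x)^{1-\beta/2}w(x)\,q\prod_{i=1}^{n-1}(x-\lambda_i)_+^\beta .
\]
By (\ref{pearson}), $D\psi=\beta u\psi$. So by (\ref{uprime}),
\[
 \beta^{-2}D^2\psi=\Bigl[u^2-\frac\sigma{2\beta}-\frac1\beta\,\sigma T\Bigr]\psi .
\]
Next apply Lemma \ref{Loop}, noting that $\partial_i$ acts on the last product in $\psi$ as
multiplication by $-\beta r_i$:
\[
 \frac{2\sigma}\beta\sum_i\partial_i(\sigma_ir_i\psi)
 =\Bigl[u^2-R-\sigma+\Bigl(\frac2\beta-3\Bigr)\sigma T\Bigr]\psi .
\]
Subtract the second identity from the first and integrate in $\lambda$. The term $u^2$
cancels and the divergence integrates to zero, which leaves
\begin{equation}\label{schr}
 \beta^{-2}D^2g=\Bigl[R+\Bigl(1-\frac1{2\beta}\Bigr)\sigma\Bigr]g
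   +3\Bigl(1-\frac1\beta\Bigr)\sigma\int T\psi\,d\lambda
 \ \ge\ \Bigl(R+\frac\sigma2\Bigr)g .
\end{equation}
These steps are legitimate because $t_+^{\beta-1}$ is locally absolutely continuous and the
worst singularity met, $(x-\lambda_i)^{\beta-2}$, is integrable. Thus $\sigma_ir_i\psi$ is
locally absolutely continuous in $\lambda_i$ and vanishes at $x$ and at the lower end of $I$. By
Fubini's theorem, $g'$ is locally absolutely continuous and $D^2g=\int D^2\psi\,d\lambda$ a.e.

On $[b,\infty)$ the function $R+\sigma/2$ is positive and increasing. Also $\sigma\ge1$ there, so
$g\le\sigma f$ is integrable in $y$. Lemma \ref{Decay} gives $Dg\le-\beta\sqrt{R+\sigma/2}\;g$.
As $\sigma f=\sigma^{\beta/2}g$, this means that for $x\ge b$,
\[
 (\sigma f)'\le-\beta\bigl(\sqrt{R+\sigma/2}-\sigma'/2\bigr)f\le-\beta\sqrt R\,f .
\]
The last step is trivial for $H_\beta$. For $L_\beta$ it holds because
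$4R=(x-\kappa-n)^2-4\kappa n\le(x-1)^2$, so that $(\sqrt R+1/2)^2\le R+x/2$.
Integrating over $[x,\infty)$, where $R$ increases, we get
\[
 \sigma(x)f(x)\ge\beta\sqrt{R(x)}\,\bigl(1-F(x)\bigr).
\]
That is, $-(\log(1-F))'\ge\beta\sqrt R/\sigma$ on $[b,\infty)$, and (\ref{right}) follows.

\paragraph{Left-tail.}
Fix $x=b-s\theta\in(a,b)$ and put $\eta=1-s\theta/(b-a)$. We claim that
\begin{equation}\label{hazard}
 \theta\,\frac{f(x)}{F(x)}\ge\beta\Bigl(\frac{\eta s^2}8-3s\Bigr).
\end{equation}
Since $\eta$ decreases in $s$, integration in $s$ then gives (\ref{left}). The claim is
trivial for $s\le24$, so let $s>24$.

Take $m=n$ and $z\in(x,b)$, and integrate Lemma \ref{Loop} over $\{\lmax\le x\}$. Only the faces
$\lambda_i=x$ contribute boundary terms, and these add up to $\sigma(x)f(x)/(z-x)$ once we
divide by $Z$. With $\EE_x$ the expectation conditional on $\lmax\le x$, we obtain
\begin{equation}\label{wall}
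 \frac{2\sigma(x)\sigma(z)}{\beta(z-x)}\,\frac{f(x)}{F(x)}
 =\EE_x\bigl[u(z)^2\bigr]+\Bigl(\frac2\beta-1\Bigr)\sigma(z)\,\EE_x\bigl[T(z)\bigr]-R(z).
\end{equation}
Let $U(z)=\EE_x[u(z)]$, a smooth function of $z>x$. By (\ref{uprime}), the middle term on the
right is at least $-\sigma(b)\EE_x[T]\ge\sigma(b)U'$. So the right side of (\ref{wall}) is at least
$U^2+\sigma(b)U'-R$.

Put $K=\pi\sigma(b)/\theta$. Every subinterval of $(x,b)$ of length $\theta$ contains a point at which
\[
 U^2+\sigma(b)U'\ge-K^2 .
\]
Otherwise $\arctan(U/K)$ would have derivative $KU'/(K^2+U^2)<-\pi/\theta$ throughout, and would
drop by more than $\pi$. Choose such a point $z$ within $\theta/2$ of the midpoint of $(x,b)$. Then
\[
 (z-x)(b-z)\ge\frac{(s^2-1)\theta^2}4,\qquad z-x\le\frac{(s+1)\theta}2,\qquad z-a\ge\eta(b-a).
\]
Now (\ref{wall}), together with $\sigma(x)\sigma(z)\le\sigma(b)^2$ and (\ref{theta}), yields
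\[
 \frac{f(x)}{F(x)}\ge\frac{\beta(z-x)}2\Bigl[\frac{(b-z)(z-a)}{4\sigma(b)^2}-\frac{\pi^2}{\theta^2}\Bigr]
 \ge\frac\beta\theta\Bigl[\frac{\eta(s^2-1)}8-\frac{\pi^2(s+1)}4\Bigr].
\]
For $s>24$ this implies (\ref{hazard}), and Theorem \ref{ThmMain} is proved. \qed

\subsection{Hermite and Laguerre ensembles}

It remains to change variables. Using $t-a\ge b-a$, $\sigma(t)\le\sigma(b+s\theta)$ and
(\ref{theta}) in (\ref{right}),
\begin{equation}\label{right2}
 \PP(\lmax\ge b+s\theta)\le\exp\Bigl(-\frac{2\beta}3\,\frac{\sigma(b)}{\sigma(b+s\theta)}\,s^{3/2}\Bigr),
 \qquad s\ge0 .
\end{equation}
Since $3s^2/2\le s^3/96+C$, (\ref{left}) gives
\begin{equation}\label{left2}
 \PP(\lmax\le b-s\theta)\le C^\beta e^{-\beta s^3/96},\qquad 0\le s\theta\le(b-a)/2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmH}]
Take $s=2n^{2/3}\eps$ in (\ref{right2}) and (\ref{left2}). This is allowed because
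$s\theta=2\sqrt n\,\eps\le(b-a)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmL}]
If $s\theta=b\eps$, then
\begin{equation}\label{scale}
 s^3=b\sqrt{\kappa n}\,\eps^3\ge\kappa^{3/2}n^{1/2}\eps^3 .
\end{equation}
So (\ref{right2}) bounds the right tail by $\exp(-\beta\kappa^{3/4}n^{1/4}\eps^{3/2}/3)$, which is
at least as strong as the claim.

For the left tail we need the bound
$C^\beta\exp(-\beta\min\{n\kappa\eps^2,\kappa^{3/2}n^{1/2}\eps^3\}/C)$.
This is trivial if $\kappa<1$, as then $n=1$. So let $\kappa\ge1$ and put
$\delta=\sqrt{n/\kappa}$. Then $\delta<\sqrt2$, so $b\le6\kappa$ and $(b-a)/2\ge b\delta/3$.

If $\eps\le6\delta$, we may apply (\ref{left2}) and (\ref{scale}) with $\eps/18$ in place of $\eps$,
and the claim follows by monotonicity.

If $\eps>6\delta$, then $b(1-\eps)\le\kappa(1+3\delta)(1-\eps)\le\kappa(1-t)$ with $t=\eps/2$, and
it is enough to look at the trace. Apart from its exponential factor, (\ref{dens}) is homogeneous
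of degree $d-n$, where $d=\beta n\kappa/2$. By scaling,
$\EE\exp(-\frac{\beta t}2\sum\lambda_i)=(1+t)^{-d}$. Markov's inequality gives
\[
 \PP\bigl(\lmax\le\kappa(1-t)\bigr)\le\PP\Bigl(\sum\lambda_i\le n\kappa(1-t)\Bigr)
 \le\frac{e^{dt(1-t)}}{(1+t)^{d}}\le e^{-dt^2/2}=e^{-\beta n\kappa\eps^2/16}.\qedhere
\]
\end{proof}

\subsection{Variances}

For $L_\beta$ with $\kappa<1$ we have $n=1$, and the single point has a gamma law of variance
$2\kappa/\beta$. So assume $\kappa\ge1$, in which case $\theta\le b\le6\kappa$ and
$\theta^2\le C\kappa n^{-1/3}$. In both ensembles it now suffices to show that
\[
 \PP\bigl(|\lmax-b|\ge s\theta\bigr)\le Ce^{-s/C}\qquad\text{for }s\ge1,
\]
since this gives $\EE(\lmax-b)^2\le C\theta^2$.

The integrand in (\ref{right}) is increasing, so the integral is convex in $x$. Together with the
computation (\ref{right2}) at $s=1$, this bounds the right tail by $e^{-s/3}$.

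The left tail is at most $C^\beta e^{-\beta s^2/C}$, and hence, on taking $\beta$-th roots, at most
$Ce^{-s^2/C}$. For $L_\beta$ this is Theorem \ref{ThmL}: when $s\theta=b\eps$ we have
$\kappa^{3/2}n^{1/2}\eps^3\ge s^3/6$ and $n\kappa\eps^2\ge(n/6)^{2/3}s^2$, while for $\eps>1$ the
probability is zero. For $H_\beta$ and $s\theta\le4\sqrt n$, use (\ref{left2}) with $s/2$ in place
of $s$. For larger $s$ we have $b-s\theta\le-s\theta/2$, and we use that $\lmax$ is at least the
average of the points, a centered Gaussian of variance $2/(\beta n)$. This proves
Corollary \ref{CorV}. \qed

\section{Minimal Laguerre Eigenvalue}

Section 5 of \cite{LR} bounds the probability that $\lmin(L_\beta)$ lies below $a(1-\eps)$, for
$\kappa\ge n+1$ and
$\eps\le\sqrt{n/\kappa}\,(\alpha^{14}\wedge\alpha^2n^{-2/5})$, where $\alpha=1-\sqrt{n/\kappa}$.
The authors attribute this restriction to their method. The argument above does not need it.

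\begin{theorem}
If $\beta\ge1$, $\kappa>n$ and $0<\eps\le1$, then
\[
 \PP\bigl(\lmin(L_\beta)\le(\sqrt\kappa-\sqrt n)^2(1-\eps)\bigr)
 \le e^{-\frac23\beta(\kappa n)^{1/4}(\sqrt\kappa-\sqrt n)\,\eps^{3/2}} .
\]
\end{theorem}

\begin{proof}
Again we may take $\beta>1$. Let $f$ now be the density of $\lmin$ and $g=x^{1-\beta/2}f$. The
only change in $\psi$ is that $(\lambda_i-x)_+^\beta$ replaces $(x-\lambda_i)_+^\beta$. This has the
same logarithmic derivatives, so (\ref{schr}) still holds, and $D^2g\ge\beta^2Rg$.

On $(0,a]$ the function $R$ is nonnegative and decreasing, and $g=O(x^{\beta(\kappa-n)/2})$ is
integrable in $y=\log x$. Lemma \ref{Decay}, applied in the variable $-y$, gives
$Dg\ge\beta\sqrt R\,g$. Hence $(xf)'\ge\beta\sqrt R\,f$, and integration over $(0,x]$ gives
$xf(x)\ge\beta\sqrt{R(x)}\,\PP(\lmin\le x)$. Therefore, for $0<x\le a$,
\[
 \PP(\lmin\le x)\le\exp\Bigl(-\frac\beta2\int_x^a\frac{\sqrt{(a-t)(b-t)}}t\,dt\Bigr).
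\]
Take $x=a(1-\eps)$, the case $\eps=1$ being trivial, and use $t\le a$ and $b-t\ge4\sqrt{\kappa n}$.
\end{proof}

\end{document}
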